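# A short proof that μ-constant families of maps (ℂ²,0) → (ℂ³,0) are topologically trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unfolding of a finitely determined germ $(\mathbb C^2,0)\to(\mathbb C^3,0)$ is topologically trivial if and only if the Milnor number of its double point curve is constant. We prove this by applying one elementary extension result for vector fields twice: from the double point locus to the source, and from the source to the target. The proof uses no stratification theory, no cobordisms and no estimate near the parameter axis.

## 1. Introduction

Let $f:(\mathbb C^2,0)\to(\mathbb C^3,0)$ be $\mathcal A$-finitely determined. An *unfolding* of $f$ is a holomorphic germ $F(x,t)=(f_t(x),t)$, $t\in(\mathbb C,0)$, with $f_0=f$ and $f_t(0)=0$. It is *topologically trivial* if there are germs of homeomorphisms $\Phi(x,t)=(\phi_t(x),t)$ and $\Psi(y,t)=(\psi_t(y),t)$ with
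$$\phi_0=\mathrm{id},\quad \psi_0=\mathrm{id},\quad \phi_t(0)=0,\quad \psi_t(0)=0,\quad f_t\circ\phi_t=\psi_t\circ f .$$

The *double point curve* $D(f)$, written $D^2(f)$ in [CHR], is the reduced germ at $0$ of the closure of
$$\{x: f(x)=f(x')\text{ for some }x'\ne x\}.$$
The empty curve must be distinguished from a smooth one, as the family $(x_1,\,x_2^2+tx_2,\,x_1x_2)$ shows, so we put $\mu(\emptyset)=-1$.

**Theorem.** *$F$ is topologically trivial if and only if $\mu(D(f_t))$ is constant for $t$ near $0$.*

There is no restriction on the corank. The trivialisation we construct also preserves the equation of the image of $F$.

### Previous proofs

The theorem answers a question of Mond. It is the main result of Callejas-Bedregal, Houston and Ruas [CHR, Theorem 1.1]. Their argument uses three double point spaces, the Marar–Mond formulas, Gaffney's excellent unfoldings, Whitney regularity of families of curves, and controlled vector fields.

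Its last step, the extension of an integrable field from the image to $\mathbb C^3\times\mathbb C$, is asserted without proof. Whitney regularity cannot supply that step, since Ruas and Silva [RS] found μ-constant unfoldings that are not Whitney equisingular. Their examples also disprove the additional Theorem 1.2 of [CHR]; see [SS] for a recent account.

Fernández de Bobadilla and Pe Pereira [BP, Corollary 40] gave a complete proof by topological methods. They construct real hypersurfaces called *cuts*, which replace a uniform Milnor radius, and they use a global form of the Lê–Ramanujam theorem along the singular locus. Their results also cover germs that are not finitely determined and are global in the parameter. We do not treat those extensions.

### What is new

The contribution is the proof. If a vector field preserves the equation $h$ of a hypersurface containing the parameter axis, then only trajectories inside $\{h=0\}$ can run into the axis. If none of these does, the flow is automatically continuous at the axis. For isolated singularities, an extension of this kind is used in [O], and the corresponding topological statement is [BP, Corollary D].

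We observe that the usual gradient correction (cf. [K]), which makes a field preserve $h$, stays Lipschitz across a transverse double locus. The principle therefore applies to the non-isolated singularities of the image of $F$. This gives Proposition 2, which replaces both the controlled vector fields of [CHR] and the cuts of [BP].

We verify its hypotheses with one equation for the double locus, one involution and one Euler characteristic count. The numbers of cross-caps and triple points are never needed, and no result of [CHR], [BP] or [O] is used.

### Classical facts used

**(F1)** (Mather–Gaffney; see [W].) The germ $f$ has a finite representative with $f^{-1}(0)=\{0\}$ which, away from $0$, is an immersion whose only self-intersections are transverse double points.

**(F2)** (See [M], [GLS], [L].) A reduced curve germ with $r$ branches has $\delta\ge r-1$, and is smooth if $\delta=0$. For reduced plane curve germs:

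- $\mu=2\delta-r+1$;
- $\mu(\ell\ell')=\mu(\ell)+\mu(\ell')+2(\ell\cdot\ell')-1$, so adding branches strictly increases $\mu$;
- $\mu$ is invariant under homeomorphisms of $(\mathbb C^2,0)$;
- when the equation is deformed, the Milnor numbers of the nearby critical points add up to the original one.

**(F3)** (See [M].) At an isolated critical point of a function of three variables, the singular fibre is locally a cone and the Milnor fibre has Euler characteristic $1+\mu$.

We also use Ehresmann's fibration theorem, the Riemann extension theorems, and two facts on normality. A hypersurface that is smooth in codimension one is normal. A normal surface is Cohen–Macaulay and has isolated singularities.

## 2. Extending vector fields

Vector fields are real. On an open subset of $\mathbb C^N$ we regard them as maps to $\mathbb C^N$. Fix $a\in\{1,i\}$.

Let $A$ be a complex manifold with a holomorphic function $t$ and a closed subset $T$, called the *axis*. An *admissible field* on $A$ is a locally Lipschitz vector field $\xi$ on $A\setminus T$ such that:

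- $dt(\xi)=a$;
- no trajectory defined on a bounded time interval accumulates at a point of $T$.

The field may be unbounded near $T$.

In this section, $\Omega$ is an open neighbourhood of $0$ in $\mathbb C^n\times\mathbb C$, with coordinates $(z,t)$ and axis $T=\Omega\cap\{z=0\}$.

**Lemma 1.** *Let $\eta$ be admissible on $\Omega$. Extend its flow to $T$ by $\eta^\tau(0,t)=(0,t+a\tau)$. Then $\eta^\tau(z,t)$ is defined and continuous for $(z,t,\tau)$ near $0$.*

*Proof.* Choose $K=\{|z|\le R,\ |t|\le 2R\}\subset\Omega$. We claim that for each $\varepsilon\in(0,R]$ there is $\varepsilon'\in(0,\varepsilon)$ such that no trajectory segment in $K$ joins $\{|z|=\varepsilon\}$ to $\{|z|\le\varepsilon'\}$, in either time direction.

Otherwise there are segments in $K$ from $p_k$ to $\eta^{\tau_k}(p_k)$ with $|z(p_k)|=\varepsilon$ and $z(\eta^{\tau_k}(p_k))\to0$. The times $\tau_k$ are bounded because $dt(\eta)=a$. So we may assume $p_k\to p\notin T$ and $\tau_k\to\tau$.

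By continuous dependence on initial conditions, the trajectory of $p$ stays in $K$ between times $0$ and $\tau$ for as long as it exists. By admissibility it stays in a compact subset of $K\setminus T$, so it exists up to and beyond time $\tau$. Then $\eta^{\tau_k}(p_k)\to\eta^\tau(p)\notin T$. This contradiction proves the claim.

A trajectory starting in $\{0<|z|<\varepsilon',\ |t|<R\}$ can therefore neither reach $|z|=\varepsilon$ nor accumulate on $T$ in time $|\tau|<R$. So it exists for those times and remains in $|z|<\varepsilon$. This gives existence, and continuity at $T$. Continuity off $T$ is standard. ∎

**Proposition 2.** *Let $h$ be holomorphic on $\Omega$, with $T\subset Z=\{h=0\}$. Let $\pi:A\to\Omega$ be a proper holomorphic map from a manifold, with image $Z$. Give $A$ the function $t\circ\pi$ and the axis $\pi^{-1}(T)$. Assume:*

1. *$\nabla_zh\neq0$ on $\Omega\setminus Z$.*
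2. *Near each point of $Z\setminus T$ there are holomorphic coordinates $(u_1,\dots,u_n,t)$ in which $h=u_1$ or $h=u_1u_2$. Over this neighbourhood, $\pi$ is the natural map from the disjoint union of the one or two sheets of $Z$.*

*Let $\xi$ be a smooth admissible field on $A$ such that $d\pi(\xi(p))=d\pi(\xi(p'))$ whenever $\pi(p)=\pi(p')\notin T$. Then there is an admissible field $\eta$ on $\Omega$ with*
$$\eta\circ\pi=d\pi(\xi),\qquad dh(\eta)=0 .$$
*It is smooth on $\Omega\setminus T$, except possibly where two sheets meet.*

*Proof.* The field $\xi$ descends to a field $\zeta$ along $Z\setminus T$ that is smooth on each sheet and tangent to it. Locally, $\zeta$ has a smooth ambient extension with $t$-component $a$. With one sheet, extend it independently of $u_1$. With two sheets, take
$$\zeta(u_1,0,u')+\zeta(0,u_2,u')-\zeta(0,0,u'),$$
where $u'$ denotes the remaining coordinates. Off $Z$, take the constant field $(0,a)$. A partition of unity now gives a smooth extension $\eta'$ of $\zeta$ to $\Omega\setminus T$ with $dt(\eta')=a$. The function $dh(\eta')$ vanishes on $Z\setminus T$.

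Put
$$\eta=\eta'-(w,0),\qquad w=dh(\eta')\,\frac{\overline{\nabla_zh}}{|\nabla_zh|^2},$$
with $w=0$ where two sheets meet. At all other points of $\Omega\setminus T$ we have $\nabla_zh\ne0$, so $w$ is smooth there. Clearly $dh(\eta)=0$, $dt(\eta)=a$, and $\eta=\zeta$ on $Z\setminus T$.

*The field is locally Lipschitz.* Near a point where two sheets meet, let $\rho=|(u_1,u_2)|$. The vector $\nabla_zh=u_2\nabla_zu_1+u_1\nabla_zu_2$ has norm comparable to $\rho$. So $\overline{\nabla_zh}/|\nabla_zh|^2$ is $O(\rho^{-1})$, with derivative $O(\rho^{-2})$.

The smooth function $dh(\eta')$ vanishes on two transverse sheets, so its differential vanishes on their intersection. It is therefore $O(\rho^2)$, with derivative $O(\rho)$. Thus $w$ is continuous and has bounded derivative off the linear subspace $\{\rho=0\}$. Hence it is locally Lipschitz.

*The field is admissible.* Let $\gamma$ be a trajectory on a bounded time interval. The function $h$ is constant along $\gamma$. If the constant is nonzero, $\gamma$ cannot accumulate on $T\subset Z$.

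If the constant is zero, take a trajectory $\tilde\gamma$ of $\xi$ through a preimage of a point of $\gamma$. Uniqueness of trajectories gives $\pi\circ\tilde\gamma=\gamma$, and by properness $\tilde\gamma$ exists for as long as $\gamma$ does. Again by properness, if $\gamma$ accumulated on $T$, then $\tilde\gamma$ would accumulate on $\pi^{-1}(T)$. This is excluded because $\xi$ is admissible. ∎

## 3. The equation of the double locus

Choose a finite representative $F:U\to W$ with $F^{-1}(0)=\{0\}$ and with $f$ as in (F1). We shrink $W$ freely, always replacing $U$ by the preimage, so that $F$ stays proper. The letter $T$ denotes the $t$-axis in either space, and a subscript $t$ denotes a slice.

Let $g$ be a reduced equation of $X=F(U)$. Call a point $(y,t)\in X$:

- *simple* if it has one preimage, and $f_t$ is an immersion there;
- a *node* if it has two preimages, and $f_t$ is an immersion at both, with transverse tangent planes.

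At such points, condition 2 of Proposition 2 holds for $h=g$ and $\pi=F$. By (F1), every point of $X_0\setminus\{0\}$ is simple or a node. The germ $X$ is irreducible and $F$ is an isomorphism over its simple points, so $F$ is the normalisation of $X$.

Let $M=\partial_{x_1}f_t\times\partial_{x_2}f_t$. The set $\{M=0\}$ meets $\{t=0\}$ at most in the origin. After shrinking, it has finite slices and dimension at most one. Differentiating $g\circ F=0$ shows that, off this set,
$$(\nabla_yg)\circ F=\lambda M \tag{1}$$
for a holomorphic function $\lambda$. The set has codimension at least two, so $\lambda$ extends holomorphically to $U$. This description of the double locus goes back to Piene [P].

Suppose $q\in X$ has preimages $p_1,\dots,p_k$. They correspond to the irreducible factors in $g=g^{(1)}\cdots g^{(k)}$ at $q$. As in (1), we have $(\nabla_yg^{(j)})\circ F=\lambda^{(j)}M$ near $p_j$. The product rule gives
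$$\lambda=\lambda^{(j)}\prod_{l\ne j}g^{(l)}\circ F\qquad\text{near }p_j. \tag{2}$$

**Lemma 3.**

*(a) $\lambda(p)\neq0$ if and only if $F(p)$ is simple.*

*(b) A point with at least two preimages is a node if and only if $\nabla_x\lambda\ne0$ at each of them.*

*Proof.* (a) At a simple point $\nabla_yg\neq0$, so $\lambda(p)\ne0$.

Conversely, suppose $\lambda(p)\ne0$. By (2), every point of $X$ near $F(p)$ has only one preimage. So the singular locus of $X$ near $F(p)$ lies in $F(\{M=0\})$, which has codimension at least two in $X$. Hence $X$ is normal at $F(p)$. Its normalisation $F$ is then an embedding near $p$, and $F(p)$ is simple.

(b) At a node, each $\lambda^{(j)}$ is a unit. Transversality says that $\nabla_x(g^{(l)}\circ F)(p_j)\ne0$ for $l\ne j$. So (2) gives $\nabla_x\lambda(p_j)\ne0$.

Conversely, suppose $\nabla_x\lambda(p_j)\neq0$ for all $j$. Every factor $g^{(l)}\circ F$ in (2) vanishes at $p_j$. Hence $k=2$ and $\nabla_x(g^{(l)}\circ F)(p_j)\ne0$ for $l\ne j$. In particular $\nabla_yg^{(l)}(q)\neq0$ for $l=1,2$. This vector equals $\lambda^{(l)}(p_l)M(p_l)$, so $M(p_l)\ne0$. Thus both sheets are immersed, and they are transverse. ∎

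If $\lambda(0)\ne0$, then $F$ is an embedding and every $D(f_t)$ is empty. Until Section 5 we assume $\lambda(0)=0$.

By (F1) and Lemma 3, $\lambda_0$ is a reduced equation of $D(f)$. After shrinking, $\nabla_x\lambda$ therefore has finitely many zeros in each slice, as does $M$. By Lemma 3(b), all but finitely many points of $X_t$ are simple or nodes. So each germ $f_t$ also has the property stated in (F1).

We may therefore apply the same reasoning to the germ of $F$ at $p_1=(0,t)$. It shows that
$$\lambda^{(1)}(\cdot,t)\ \text{ is a reduced equation of } D(f_t). \tag{3}$$

## 4. Consequences of constant μ

In this section $\mu(D(f_t))$ is constant. Put $D=\{\lambda=0\}\subset U$. Each statement holds after shrinking.

**Lemma 4.** *We have $F^{-1}(T)=T\subset D$, and $\nabla_x\lambda\ne0$ on $U\setminus T$. The germ of $D_t$ at $0$ is $D(f_t)$.*

*Proof.* The curve $D(f_t)$ is nonempty, because its Milnor number equals $\mu(D(f))\ge0$. By (2), (3) and (F2),
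$$\mu(D(f_t))\le\mu(\lambda_t,0)\le\sum_x\mu(\lambda_t,x)=\mu(D(f)).$$
The first inequality is strict if $(0,t)$ has a second preimage, because (2) then adds branches. The second is strict if $\lambda_t$ has a critical point other than $0$. By hypothesis, both are equalities. ∎

In particular, the normalisation $\nu:\tilde D\to D$ is an isomorphism over $D\setminus T$. Write $\tilde D=\tilde D^1\sqcup\dots\sqcup\tilde D^m$, with one germ for each irreducible component of $D$.

The next lemma is the classical simultaneous parametrisation of a μ-constant family of curves [T], [BG]. We include the standard argument.

**Lemma 5.** *Each $\tilde D^j$ is smooth and has coordinates $(s,t)$ in which $\nu^{-1}(T)=\{s=0\}$.*

*Proof.* Every component of $D$ contains $T$. Indeed, two distinct components meet in a curve of singular points of $D$, which can only be $T$. So for small $t\ne0$, the number $n_j$ of points of $\tilde D^j$ over $(0,t)$ is at least $1$.

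Let $C^j$ be the curve defined by $t=0$ in $\tilde D^j$. It is generically reduced and Cohen–Macaulay, hence reduced. Thus $\bigoplus_j\mathcal O_{C^j}$ lies between $\mathcal O_{D_0}$ and its normalisation.

The coherent sheaf $\nu_*\mathcal O_{\tilde D}/\mathcal O_D$ is supported on $T$. It has no $t$-torsion, because $\mathcal O_{D_0}\to\bigoplus_j\mathcal O_{C^j}$ is injective. So it is finite and free over the $t$-axis.

Its fibre at $t=0$ has dimension $\delta(D_0)-\sum_j\delta(C^j)$. For small $t\neq0$ the curve $\tilde D_t$ is smooth, so the fibre has dimension $\delta(D_t)$, and $r(D_t)=\sum_j n_j$. Equating these dimensions and using (F2), we obtain
$$0=\mu(D_0)-\mu(D_t)=\sum_j\bigl(2\delta(C^j)-r(C^j)+n_j\bigr)\ge\sum_j\bigl(\delta(C^j)+n_j-1\bigr).$$
Hence every $C^j$ is smooth and every $n_j$ equals $1$.

Since $C^j$ is smooth, $\tilde D^j$ is smooth with coordinates $(s,t)$. Since $n_j=1$, the curve $\nu^{-1}(T)\cap\tilde D^j$ is a holomorphic graph $s=c(t)$. Replace $s$ by $s-c(t)$. ∎

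**Lemma 6.** *Every point of $X\setminus T$ is simple or a node. For a suitable choice of the coordinates in Lemma 5, there is a holomorphic involution $\sigma$ of $\tilde D$ with*
$$F\nu\sigma=F\nu,\qquad t\circ\sigma=t,\qquad s\circ\sigma=-s .$$

*Proof.* Let $E$ be the curve $T\cup\{M=0\}$, and let $p\in D\setminus E$. By Lemma 3(a), $F(p)$ is not simple. Since $M(p)\ne0$, it has a second preimage $p'$. By Lemmas 4 and 3(b), it is a node.

The point $p'$ also lies in $D\setminus E$. It depends holomorphically on $p$, because near both points $F$ maps $D$ isomorphically onto the intersection of the two sheets.

So $p\mapsto p'$ defines a holomorphic involution $\sigma$ of $\tilde D\setminus\nu^{-1}(E)$, without fixed points, such that $F\nu\sigma=F\nu$. Since $F\nu$ is finite, $\sigma$ is locally bounded, and it extends to $\tilde D$ by Riemann's theorem. The extension permutes the germs $\tilde D^j$. It preserves $t$ and the set $\{s=0\}=(F\nu)^{-1}(T)$. There are two cases.

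- If $\sigma$ exchanges two germs, use $-s\circ\sigma$ as the coordinate on the second.
- If $\sigma$ preserves a germ, then $s\circ\sigma$ is $s$ times a unit whose value at the origin is $\pm1$. Replace $s$ by $s\pm s\circ\sigma$, with the same sign. Then $s\circ\sigma=\pm s$. The sign is minus, because $\sigma$ is not the identity on this germ.

It follows that $\sigma$ has no fixed point off $\{s=0\}$. So for every $p\in D\setminus T$, the point $F(p)$ has a second preimage, and it is a node by Lemmas 4 and 3(b). For $p\notin D$, the point $F(p)$ is simple. ∎

The last lemma uses a count of critical points in the manner of Siersma [S]. Its conclusion is also a step in [BP].

**Lemma 7.** *$\nabla_yg\ne0$ on $W\setminus X$.*

*Proof.* We write $\chi$ for the Euler characteristic with compact supports. It is additive, multiplicative in fibre bundles, and equal to the usual one on compact sets.

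Choose a closed ball $B$ about $0\in\mathbb C^3$, so small that $g_0$ has no critical point in $B\setminus X_0$. By Sard's theorem, we may take $\partial B$ transverse to the sheets of $X_0$ and to their intersections.

Near each point of $X_0\cap\partial B$ we then have either $g=u_1$ with $u_1|_{\partial B}$ a submersion, or $g=u_1u_2$ with $(u_1,u_2)|_{\partial B}$ a submersion. This persists for small $t$. By compactness there is $\kappa>0$ such that, for all small $t$, the map $g_t|_{\partial B}$ is a submersion over
$$\Delta^*=\{c\in\mathbb C: 0<|c|\le\kappa\}.$$

Put $N_t=B\cap\{|g_t|\le\kappa\}$. Only finitely many components of the critical set of $g_t$ meet $B$, and $g_t$ is constant on each. Those with value in $\Delta^*$ miss $\partial B$. They are therefore compact analytic sets, hence points. Let $b_t$ be the sum of their Milnor numbers. Then $b_0=0$.

Over the regular values in $\Delta^*$, the map $g_t|_B$ is a fibre bundle. Let $e$ be the Euler characteristic of its fibre. By (F3), a singular fibre has Euler characteristic $e$ minus the sum of its Milnor numbers. Since $\chi(\Delta^*)=0$,
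$$\chi(N_t)-\chi(X_t\cap B)=e\,\chi(\Delta^*)-b_t=-b_t. \tag{4}$$

Now put $P_t=f_t^{-1}(B)$ and $Q_t=\nu^{-1}(P_t\times\{t\})$. By Lemmas 4 and 6, the map $f_t:P_t\to X_t\cap B$ is one-to-one except on $(P_t\cap D_t)\setminus\{0\}$, where it is a double covering of its image. By Lemma 5, that set is $Q_t$ with $m$ points removed. Hence
$$\chi(X_t\cap B)=\chi(P_t)-\tfrac12\bigl(\chi(Q_t)-m\bigr). \tag{5}$$

By our choices, the boundary equations of $P_0$, $Q_0$ and $N_0$ are regular, and the two boundary faces of $N_0$ meet transversally. So $P_t$, $Q_t$ and $N_t$ form proper smooth families of compact manifolds with boundary or corners for small $t$. By Ehresmann's theorem, their Euler characteristics are constant.

Equations (4) and (5) now give $b_t=b_0=0$. The sets $N_t\times\{t\}$ fill a neighbourhood of the origin, which proves the lemma. ∎

## 5. Proof of the theorem

Suppose $F$ is topologically trivial. The identity $f_t\circ\phi_t=\psi_t\circ f$ shows that $\phi_t$ carries $D(f)$ to $D(f_t)$. By (F2), their Milnor numbers are equal.

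Conversely, suppose $\mu(D(f_t))$ is constant, and let $a\in\{1,i\}$.

**From the double locus to the source.** Assume first that $\lambda(0)=0$. Let $\theta$ be the constant field $(0,a)$ on $\tilde D$, in the coordinates $(s,t)$ of Lemma 6. It is admissible because $s$ is constant along its trajectories. It is also $\sigma$-invariant.

By Lemma 4, Proposition 2 applies to $\pi=\nu$ and $h=\lambda$, with only one sheet at each point. It gives a smooth admissible field $\xi_a$ on $U$ with
$$\xi_a\circ\nu=d\nu(\theta).$$

**From the source to the target.** The two preimages of a node have the form $\nu(\tilde p)$ and $\nu(\sigma\tilde p)$. Since $F\nu\sigma=F\nu$ and $\theta$ is $\sigma$-invariant, $dF(\xi_a)$ takes the same value at both.

By Lemmas 4, 6 and 7, Proposition 2 applies to $\pi=F$ and $h=g$. It gives an admissible field $\eta_a$ on $W$ with
$$\eta_a\circ F=dF(\xi_a),\qquad dg(\eta_a)=0 .$$

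If instead $\lambda(0)\ne0$, then $F$ is an embedding and $\nabla_yg\neq0$ near $0$. In that case take $\xi_a=(0,a)$ and apply Proposition 2 directly to obtain $\eta_a$.

**Integration.** By Lemma 1, the flows of these fields are defined and continuous near the origin, including on the axes. They satisfy $F\circ\xi_a^\tau=\eta_a^\tau\circ F$. For $t=\alpha+i\beta$ with $\alpha,\beta$ real, put
$$\Phi(x,t)=\xi_i^{\beta}\,\xi_1^{\alpha}(x,0),\qquad \Psi(y,t)=\eta_i^{\beta}\,\eta_1^{\alpha}(y,0).$$
These maps are continuous and preserve $t$. They fix the axes and are the identity at $t=0$. Running the flows backwards gives continuous inverses. Finally,
$$F(\Phi(x,t))=\eta_i^{\beta}\,\eta_1^{\alpha}(f(x),0)=\Psi(f(x),t).$$
Thus $F$ is topologically trivial. Moreover $g_t\circ\psi_t=g_0$, because $dg(\eta_a)=0$. ∎

## References

[BG] R.-O. Buchweitz and G.-M. Greuel, *The Milnor number and deformations of complex curve singularities*, Invent. Math. 58 (1980), 241–281.

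[BP] J. Fernández de Bobadilla and M. Pe Pereira, *Equisingularity at the normalisation*, J. Topol. 1 (2008), 879–909; arXiv:math/0612201.

[CHR] R. Callejas-Bedregal, K. Houston and M. A. S. Ruas, *Topological triviality of families of singular surfaces*, arXiv:math/0611699 (2006).

[GLS] G.-M. Greuel, C. Lossen and E. Shustin, *Introduction to Singularities and Deformations*, Springer, 2007.

[K] T.-C. Kuo, *On $C^0$-sufficiency of jets of potential functions*, Topology 8 (1969), 167–171.

[L] Lê Dũng Tráng, *Topologie des singularités des hypersurfaces complexes*, Astérisque 7–8 (1973), 171–182.

[M] J. Milnor, *Singular Points of Complex Hypersurfaces*, Ann. of Math. Studies 61, Princeton, 1968.

[O] OpenAI, *Topological triviality of μ-constant families of surface singularities*, preprint, September 2026, github.com/openai/math.

[P] R. Piene, *Ideals associated to a desingularization*, in Lecture Notes in Math. 732, Springer, 1979.

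[RS] M. A. S. Ruas and O. N. Silva, *Whitney equisingularity of families of surfaces in $\mathbb C^3$*, Math. Proc. Cambridge Philos. Soc. 166 (2019); arXiv:1608.08290.

[S] D. Siersma, *Vanishing cycles and special fibres*, in Lecture Notes in Math. 1462, Springer, 1991.

[SS] O. N. Silva and M. M. Silva Jr., *Equisingularity in families of double point curves*, arXiv:2605.08507 (2026).

[T] B. Teissier, *Résolution simultanée I, II*, in Lecture Notes in Math. 777, Springer, 1980.

[W] C. T. C. Wall, *Finite determinacy of smooth map-germs*, Bull. London Math. Soc. 13 (1981), 481–539.
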